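# The Quark-Gluon Vertex in Landau gauge QCD: no confining soft-gluon singularity in the 3PI equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled equations for the quark propagator and the quark-gluon vertex are studied analytically in quenched Landau gauge QCD, with all tensor structures, full kinematics and arbitrary coupling. For the truncation with the full non-Abelian diagram, a soft-gluon singularity is shown to need a minimal strength that does not depend on the quark momentum. A weak ultraviolet condition then excludes every power-logarithmic singularity, so that the vertex is finite at vanishing gluon momentum and non-zero quark momentum. If the Abelian diagram is included, its convergence alone excludes a $1/k^4$ interaction. The confining solution predicted by infrared power counting is therefore absent in both truncations.

## 1. Motivation

In the scaling solution of Landau gauge Yang-Mills theory the gluon propagator behaves like $(k^2)^{2\kappa-1}$, with $\kappa\approx0.595$, and vanishes in the infrared. Gluon exchange can then confine quarks only if the quark-gluon vertex is singular. Alkofer, Fischer, Llanes-Estrada and Schwenzer [1] proposed that the non-Abelian diagram of the vertex equation sustains the behavior

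$$\Gamma_\mu\sim (k^2)^{-1/2-\kappa}\tag{1.1}$$

when the gluon momentum $k$ vanishes at fixed quark momentum. Two such vertices and one propagator give $1/k^4$, and hence a linear potential. The proposal rests on power counting, backed by numerical work in a simplified truncation, and it was later extended to scalar matter [2]. Power counting also indicates that quark loops remove the singularity, but allows it in the quenched theory [3].

Hopfer, Windisch and Alkofer [4] solved the quenched system numerically with the full non-Abelian diagram and all tensor structures. Despite using scaling input they found a vertex that is enhanced but of decoupling type, and they suggested that this might be due to the initialization of the iteration. Much more elaborate solutions have been obtained since, see *e.g.* refs. [5, 6, 7]. The closest one is that of Wieland and Alkofer [8], who find infrared finite form factors for both scaling and decoupling input. They iterate the non-Abelian diagram and add the Abelian one afterwards. An iteration, however, says nothing about solutions to which it does not converge. The rigorous results known to us, *e.g.* ref. [9], concern the quark equation with a prescribed vertex.

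Here we prove statements about all solutions within explicit regularity classes.

* In the truncation of refs. [4, 8] the vertex is either bounded or has a singularity of at least a fixed strength (Theorem 1). No ansatz for the singularity is needed.
* In the same truncation all power-logarithmic soft-gluon singularities are excluded, provided their coefficients grow more slowly than the inverse quark propagator at large quark momentum (Theorem 2).
* With the Abelian diagram included self-consistently, (1.1) and all stronger power laws are excluded without this condition (Theorem 3).

We also solve the leading infrared equation explicitly, which shows why power counting finds (1.1). The proofs of Theorems 1 and 2 adapt two ideas from nonlinear partial differential equations, namely small-amplitude regularity [10] and rescaling around suitably selected points [11].

## 2. The coupled system of equations

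We work in Euclidean space, with $S^{-1}(p)=i\gamma\cdot p\,A(p^2)+B(p^2)$, $k=p-q$, $T_{\mu\nu}(k)=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ and $\int_l=\int d^4l/(2\pi)^4$. Only the transverse part of the vertex enters the loops. It comprises eight tensor structures and is denoted by $\Gamma_\mu(p,q)$. The quark Dyson-Schwinger equation and the vertex equation of the three-loop 3PI effective action [12, 1, 4] are

$$S^{-1}(p)=Z_2(i\gamma\cdot p+Z_m m)+Z_{1F}\,g^2C_F\int_l D(l)\,\gamma_\mu S(p+l)\Gamma_\mu(p+l,p),\tag{2.1}$$

$$\Gamma_\mu(p,q)=Z_{1F}T_{\mu\nu}(k)\gamma_\nu+\Gamma^{\rm NA}_\mu(p,q)+\Gamma^{\rm A}_\mu(p,q).\tag{2.2}$$

With $l_1=k-l$ and $l_2=l$, the non-Abelian and the Abelian diagram read

$$\Gamma^{\rm NA}_\mu=\int_l K_{\mu\alpha\beta}(l_1,l_2)\,\Gamma_\alpha(p,q+l)S(q+l)\Gamma_\beta(q+l,q),\tag{2.3}$$

$$\Gamma^{\rm A}_\mu=\frac{g^2}{2N_c}\int_l D(l)\,\Gamma_\alpha(p,p+l)S(p+l)\Gamma_\mu(p+l,q+l)S(q+l)\Gamma_\alpha(q+l,q).\tag{2.4}$$

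Here $D$ is the scalar part of the gluon propagator and $K=\frac12N_cg^2D(l_1)D(l_2)V$. The three-gluon vertex $V$ is transversely projected and includes its phase. Dropping $\Gamma^{\rm A}$ defines the *non-Abelian truncation*, and keeping it the *full system*.

### 2.1 The Yang-Mills input

Let

$$\sigma=1+2\kappa,\qquad L=\max(|l_1|,|l_2|)\ge |k|/2,$$

with $\kappa>0$, so that (1.1) reads $\Gamma\sim|k|^{-\sigma}$. Momenta are measured in units of a fixed infrared scale, $|\cdot|$ is the Euclidean norm in all indices, and $C$ denotes constants. For $|l|\le1$ and $L\le1$ we assume

$$C^{-1}|l|^{2\sigma-4}\le D(l)\le C|l|^{2\sigma-4},\qquad |V(l_1,l_2)|\le CL^{4-3\sigma}.\tag{2.5}$$

At larger momenta $D$ and $V$ are locally bounded. An arbitrary ultraviolet cutoff $\Lambda>1$ is imposed by setting $D(l)=0$ for $|l|>\Lambda$.

The scaling input of refs. [4, 8] has this form: the tree-level tensor, which is $O(L)$, is multiplied by a dressing function that is $O(L^{-6\kappa})$. Decoupling input satisfies (2.5) with $\sigma=2$. The sign of $V$, its zero crossing and its tensor structure are not restricted.

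### 2.2 The class of solutions

It is convenient to attach one quark propagator to the vertex,

$$F_\mu(q;k)=\Gamma_\mu(q+k,q)S(q).$$

By a *solution* we mean a pair $(S,\Gamma)$ that satisfies the equations and has the following properties.

* $S$ is continuous, bounded and invertible. In particular $B(0)\neq0$, through explicit or dynamical chiral symmetry breaking. This is the phase for which (1.1) was proposed.
* $\Gamma$ is continuous for $k\ne0$, and the loop integrals converge absolutely there.
* For each $t>0$, $F$ is bounded for $t\le|k|\le\Lambda$, uniformly in $q$.

No further property of $S$ is used, so the results hold whichever solution of (2.1) is realized. We call the vertex *finite at $q_0$* if it is bounded for $(q,k)$ near $(q_0,0)$.

### 2.3 Soft and hard loop momenta

In the non-Abelian truncation, (2.2) becomes

$$F_\mu(q;k)=Z_{1F}T_{\mu\nu}(k)\gamma_\nu S(q)+\int_lK_{\mu\alpha\beta}(l_1,l_2)\,F_\alpha(q+l;l_1)F_\beta(q;l_2).\tag{2.6}$$

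Let $\delta\le1$ and $|k|\le\delta/2$. In the region $L>\delta$ both gluon momenta lie between $\delta/2$ and $\Lambda$, so the integrand is bounded. Hence there is a constant $H_\delta$, independent of $q$ and $k$, such that

$$|F(q;k)|\le H_\delta+\int_{l:\,L\le\delta}|K|\,|F(q+l;l_1)|\,|F(q;l_2)|.\tag{2.7}$$

Theorems 1 and 2 use the equation only through (2.7). They therefore also hold without a cutoff, whenever the renormalized sum of the bare term and the hard region is bounded.

**Lemma.** *Let $0\le u<2\sigma$ and $0\le\delta'<\delta\le1$. Suppose that for $\delta'<L\le\delta$ the two factors $F(\,\cdot\,;l_i)$ in (2.7) are bounded by $ML^{-v}(L/|l_i|)^u$. Then this region contributes at most*

$$C_{u,v}M^2\max(|k|,\delta')^{\sigma-2v}\quad\text{if }v>\sigma/2,\qquad\quad C_{u,v}M^2\delta^{\sigma-2v}\quad\text{if }v<\sigma/2 .$$

*The constant depends only on $u$, $v$, $g^2N_c$ and the bounds (2.5).*

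*Proof.* The bound on the integrand is symmetric in $l_1$ and $l_2$, so it suffices to treat $|l|\le|l_1|=L$. There it equals $CM^2L^{u-\sigma-2v}|l|^{2\sigma-4-u}$. Since $u<2\sigma$, a shell $h/2<L\le h$ contributes at most

$$CM^2h^{u-\sigma-2v}\int_{|l|\le h}d^4l\,|l|^{2\sigma-4-u}=C'M^2h^{\sigma-2v}.$$

Sum over $h=\delta,\delta/2,\delta/4,\dots$. Only shells with $h\ge\max(|k|/2,\delta')$ occur, and the sum is geometric. ∎

## 3. Results

### 3.1 A minimal strength for singularities

We measure the strength of a singularity by

$$\rho(q_0)=\limsup_{q\to q_0,\ k\to0}|k|^\sigma|F(q;k)|\in[0,\infty].$$

Put $C_0=C_{\sigma,\sigma}$ and $\rho_*=1/C_0$. This threshold depends on neither the quark momentum nor the quark mass.

**Theorem 1.** *For every solution of the non-Abelian truncation and every $q_0\in\mathbb R^4$, either the vertex is finite at $q_0$ or $\rho(q_0)\ge\rho_*$.*

*Proof.* Assume $\rho(q_0)<\rho_*$.

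*Step 1: the strength vanishes.* Given $M>\rho(q_0)$, choose $\delta\le1$ such that $|F(q;k)|\le M|k|^{-\sigma}$ for $|q-q_0|\le2\delta$ and $|k|\le\delta$. By (2.7) and the Lemma with $u=v=\sigma$,

$$|F(q;k)|\le H_\delta+C_0M^2|k|^{-\sigma}\qquad(|q-q_0|\le\delta,\ |k|\le\delta/2).$$

Hence $\rho(q_0)\le C_0\rho(q_0)^2$, which forces $\rho(q_0)=0$.

*Step 2: gain of a power.* Fix $\delta$ as in Step 1 with $M=1$. For $h\le\delta/2$ and $|q_1-q_0|\le\delta/2$ let

$$\omega(h)=\sup\{|k|^\sigma|F(q;k)|:\ |q-q_1|\le h,\ 0<|k|\le h\}.$$

Take $|q-q_1|\le h^2$ and $|k|\le h^2$. In the region $L\le h/2$ both $q$ and $q+l$ lie within $h$ of $q_1$, so this region contributes at most $C_0\omega(h)^2|k|^{-\sigma}$. The region $h/2<L\le\delta$ contributes at most $C_0(h/2)^{-\sigma}$. Thus

$$\omega(h^2)\le C_0\omega(h)^2+C_1h^\sigma,\tag{3.1}$$

with $C_1$ independent of $q_1$.

Since $\rho(q_0)=0$, we can choose $h_0\le\delta/2$ such that $4C_0C_1h_0^{\sigma/2}\le1$, and such that $4C_0\omega(h_0)\le1$ for all $|q_1-q_0|\le h_0$. Choose $\eta\in(0,\sigma/4]$ with $h_0^\eta\ge1/2$, and set $h_{n+1}=h_n^2$. The inequality $2C_0\omega(h_n)\le h_n^\eta$ holds for $n=0$. It follows for all $n$ by induction, because (3.1) gives

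$$2C_0\omega(h_{n+1})\le\tfrac12h_n^{2\eta}+\tfrac12h_n^{\sigma/2}\le h_{n+1}^\eta .$$

For $h_{n+1}<|k|\le h_n$ we have $h_n^\eta<|k|^{\eta/2}$. Therefore $|F|\le C|k|^{-\sigma+\eta/2}$ near $(q_0,0)$.

*Step 3: iteration.* Suppose $F=O(|k|^{-v})$ near $(q_0,0)$ with $\sigma/2<v<\sigma$. The Lemma with $u=v$ gives the same bound, on a smaller neighborhood, with $v$ replaced by $2v-\sigma$. Each step doubles $\sigma-v$, so finitely many steps lead to an exponent below $\sigma/2$. If the value $\sigma/2$ is hit exactly, enlarge it slightly and take one more step. The second case of the Lemma then shows that $F$, and hence $\Gamma$, is bounded. ∎

Logarithmic divergences and powers weaker than (1.1) are thus impossible. Moreover, $\rho$ takes no value in $(0,\rho_*)$, and $\mathbb R^4\setminus\{0\}$ is connected. This gives the following statement.

**Corollary 1.** *If $\rho$ is continuous for $q\ne0$ and is smaller than $\rho_*$ at a single $q\neq0$, the vertex is finite at every $q\ne0$.*

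For a singularity (1.1) with a continuous coefficient, $\rho(q)$ is bounded by the size of that coefficient times $|S(q)|$. Since $|S(q)|$ falls like $1/|q|$, the coefficient would have to grow linearly with the quark momentum. In perturbation theory the vertex varies at most logarithmically in this limit.

### 3.2 Arbitrary power laws

For singularities stronger than (1.1) the leading terms of the loop could cancel, so counting powers does not exclude them. To treat them, write $k=xn$ with $|n|=1$, and suppose that for $x\le1$

$$F(q;xn)=\sum_{j}R_j(q,n)\,x^{-s_j}(\ln x)^{m_j}+O(x^{-\tau}),\qquad \tau<\sigma\le{\rm Re}\,s_j<2\sigma .\tag{3.2}$$

The sum is finite, the pairs $(s_j,m_j)\in\mathbb C\times\mathbb N_0$ are distinct, and the remainder is uniform on $|q|\ge t$ for every $t>0$. The $R_j$ and all their $q$-derivatives are continuous for $q\ne0$.

The upper bound $2\sigma$ is the power-counting condition for the loop in (2.1) to converge. The part of $F$ below the critical power need not have an expansion, and an additional singularity at $p=q=0$ is allowed. Our ultraviolet condition is

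$$\max_n|R_j(q,n)|\to0\qquad\text{as }|q|\to\infty .\tag{3.3}$$

It says that the singular coefficients of $\Gamma$ grow more slowly than $S^{-1}(q)$.

**Theorem 2.** *If a solution of the non-Abelian truncation satisfies (3.2) and (3.3), then all $R_j$ vanish and the vertex is finite at every $q\ne0$. If (3.2) also holds uniformly near $q=0$ with continuous $R_j$, the vertex is finite there as well.*

*Proof.* Enlarging $\tau$ if necessary, we may assume $\sigma/2<\tau<\sigma$.

*Step 1: the scale at which the singularity sets in.* Choose $a$ and $b$ with

$$0<a<{\rm Re}\,s_j-\tau<b<2\sigma-\tau\quad\text{for all }j,$$

and let $w(x)=\max(x^{-a},x^{-b})$. Let $E$ be the space of combinations of the functions $x^{\tau-s_j}(\ln x)^m$, $0\le m\le m_j$, with coefficients that carry Lorentz and Dirac indices. It is finite-dimensional and invariant under dilations of $x$, and $\|f\|=\sup_{x>0}|f(x)|/w(x)$ is a norm on it.

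Every non-zero $f\in E$ is unbounded as $x\to0$. Indeed, its leading power and logarithm are multiplied by a non-zero trigonometric polynomial in $\ln x$, and such a polynomial does not tend to zero.

Let $f_{q,n}\in E$ be $x^\tau$ times the sum in (3.2). Define $N(q)=\max_n\|f_{q,n}\|$ and

$$\xi(q)=\inf\{\xi>0:\ |f_{q,n}(x)|\le w(x/\xi)\ \text{ for all }x>0\text{ and all }n\}.$$

The ratio $w(x/\xi)/w(x)$ lies between $\xi^a$ and $\xi^b$. Consequently $\xi(q)$ is locally bounded, vanishes exactly where $N(q)$ does, and satisfies

$$\xi(q)\le N(q)^{1/b}\quad\text{if }N(q)\le1,\qquad\quad \max_n\|f_{q,n}(\xi(q)\,\cdot)\|=1\quad\text{if }\xi(q)>0.\tag{3.4}$$

*Step 2: selection of points.* Suppose that $U=\{q\ne0:\xi(q)>0\}$ is not empty. We construct points $q_i$ and constants $c,\delta>0$ such that $0<\xi_i:=\xi(q_i)\to0$ and

$$\xi(q)\le2\xi_i+c|q-q_i|\qquad\text{for }|q-q_i|\le\delta,\tag{3.5}$$

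where these balls stay a fixed distance away from the origin.

Given $z_i\in U$ and a closed ball $\mathcal B_i\ni z_i$ that avoids the origin, the function $\xi(q)-c|q-z_i|$ has a finite positive supremum on $\mathcal B_i$. Choose $q_i\in\mathcal B_i$ at which it reaches at least half of that supremum. Then

$$c|q_i-z_i|<\xi_i,\tag{3.6}$$

and the triangle inequality gives the bound (3.5) on all of $\mathcal B_i$. It remains to choose $z_i$, $\mathcal B_i$ and $c$.

If $U$ is unbounded, take $|z_i|\to\infty$, $c=1$, and $\mathcal B_i$ of radius 2 around $z_i$. By (3.3) and (3.4), $\xi_i\to0$. By (3.6), $\delta=1$ works for large $i$.

If $U$ is bounded, let $z$ be a point of maximal modulus in its closure. The $R_j$ vanish for $|q|>|z|$, so all their $q$-derivatives vanish at $z$. By Taylor's theorem $N(q)=O(|q-z|^b)$. Hence, for some $c$, we have $\xi(q)\le\frac c2|q-z|$ on a small ball $\mathcal B$ around $z$. Take $\mathcal B_i=\mathcal B$ and $z_i\to z$. Then (3.6) gives $|q_i-z_i|\le|z_i-z|$. Thus $q_i\to z$ and $\xi_i\to0$, and any $\delta\le1$ below half the radius of $\mathcal B$ works for large $i$.

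*Step 3: rescaling.* Let $C_2$ be the constant of the remainder in (3.2) on these balls. Fix $x\in(0,1]$, and consider (2.7) at $q=q_i$ and $|k|=x\xi_i$ for large $i$.

Since $L\ge x\xi_i/2$, (3.5) shows that $\xi\le(4/x+c)L$ at both $q_i$ and $q_i+l$ throughout the region $L\le\delta$. A vertex factor with gluon momentum $l'\in\{l_1,l_2\}$ is therefore bounded by

$$|l'|^{-\tau}\Big[C_2+(4/x+c)^b(L/|l'|)^b\Big]\le M_x\,L^{-\tau}(L/|l'|)^{b+\tau},$$

where $M_x$ does not depend on $i$. The Lemma with $v=\tau$ and $u=b+\tau<2\sigma$ yields

$$|k|^\tau|F(q_i;k)|\le H_\delta|k|^\tau+CM_x^2|k|^{\sigma-\tau}\longrightarrow0\qquad(i\to\infty),\tag{3.7}$$

uniformly in the direction of $k$.

By (3.4) there are directions $n_i$ with $\|f_{q_i,n_i}(\xi_i\,\cdot)\|=1$. Along a subsequence these functions converge to some $f\in E$ with $\|f\|=1$. Equations (3.2) and (3.7) give $|f(x)|\le C_2$ for every $x\in(0,1]$. This contradicts the unboundedness of non-zero elements of $E$.

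Hence $U$ is empty and $F=O(|k|^{-\tau})$. Thus $\rho(q)=0$ for $q\ne0$, and Theorem 1 applies. Under the additional hypothesis $R_j(0,n)=0$ by continuity, so that $\rho(0)=0$ too. ∎

**Corollary 2.** *In Theorem 2, let the solution be $O(4)$ covariant. Let $V$ be the tree-level tensor times a dressing function that is continuous for $L>0$, as in refs. [4, 8], and let $D$ be continuous for $0<|l|<\Lambda$. Then for $q\ne0$*

$$\lim_{x\to0}\Gamma_\mu(q+xn,q)=T_{\mu\nu}(n)\big[\lambda_1(q^2)\gamma_\nu+i\lambda_2(q^2)q_\nu+\lambda_3(q^2)q_\nu\,\gamma\cdot q\big],$$

*with finite dressing functions that do not depend on $n$.*

*Proof.* The projectors on the internal gluon lines are absorbed by the transverse quark-gluon vertices. Pull the external projector out of (2.6). The remaining kernel still obeys (2.5), so by the Lemma with $u=v=0$ the region $L\le\delta$ contributes $O(\delta^\sigma)$, uniformly for small $x$. In the region $L>\delta$ the integrand is bounded and converges almost everywhere to a limit that is independent of $n$. Letting $\delta\to0$ gives a covariant function of $q$ alone, which is a combination of the three tensors shown. ∎

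### 3.3 The leading infrared equation

We now examine the solution suggested by power counting, without imposing (3.3). Assume that the kernel has a scaling limit $K^0(l_1,l_2)=\lim_{\varepsilon\to0}\varepsilon^{4-\sigma}K(\varepsilon l_1,\varepsilon l_2)$.

**Proposition.** *In the non-Abelian truncation, let $x^\sigma F(q';xn)\to R(q',n)$ uniformly in $n$ and in $q'$ near $q$, with $R$ continuous. Then $r(k)=|k|^{-\sigma}R(q,k/|k|)$ satisfies*

$$r_\mu(k)=\frac12\int_lK^0_{\mu\alpha\beta}(l_1,l_2)\,\big[r_\alpha(l_1),r_\beta(l_2)\big].\tag{3.8}$$

*In particular $r$ is traceless, and it vanishes if its values commute with each other.*

*Proof.* Replace $k,l$ by $\varepsilon k,\varepsilon l$ in (2.6) and multiply by $\varepsilon^\sigma$. The bare term and the hard region tend to zero. The soft integrand is dominated by $CL^{4-3\sigma}(|l_1||l_2|)^{\sigma-4}$, which is integrable over $\mathbb R^4$. Hence $r_\mu=\int_lK^0_{\mu\alpha\beta}\,r_\alpha(l_1)r_\beta(l_2)$. The color factor $f^{abc}$ is antisymmetric, so Bose symmetry gives $K^0_{\mu\alpha\beta}(l_1,l_2)=-K^0_{\mu\beta\alpha}(l_2,l_1)$. Symmetrizing under $l\to k-l$ yields (3.8). ∎

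A soft-gluon singularity (1.1) carried by the Dirac scalar structure $q_\mu$, with or without $q_\mu\,\gamma\cdot q$, therefore cannot sustain itself. For scalar matter all values commute, and (1.1) is impossible in this truncation whatever the ultraviolet behavior. In ref. [2] cancellations were discarded because only one diagram is leading. Equation (3.8) shows that this diagram cancels by itself.

For quarks, (3.8) does have a non-zero solution. The model of ref. [4] gives

$$K^0_{\mu\alpha\beta}=i\zeta\,\frac{(|l_1||l_2|)^{2\sigma-4}}{(l_1^2+l_2^2+k^2)^{3\kappa}}\,T_{\mu\nu}(k)\big[\delta_{\alpha\beta}(l_1-l_2)_\nu+2\delta_{\beta\nu}l_{2\alpha}-2\delta_{\alpha\nu}l_{1\beta}\big]$$

on transverse vertices, with a real constant $\zeta\ne0$. Write $a\wedge b=\frac12[\gamma\cdot a,\gamma\cdot b]$, and try the Pauli structure $\epsilon\cdot r(k)=r_0\,|k|^{-\sigma-1}\,\epsilon\wedge k$ for polarization vectors $\epsilon\perp k$. This is also the tensor structure of the meron [13]. We use

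$$[a\wedge b,\,c\wedge d]=2\big[(b\cdot c)\,a\wedge d-(a\cdot c)\,b\wedge d-(b\cdot d)\,a\wedge c+(a\cdot d)\,b\wedge c\big],$$

and average over the directions of $l_\perp$, the part of $l$ orthogonal to $k$. The first term of the three-gluon tensor gives

$$-4\,\epsilon\cdot(l_1-l_2)\;l_1\wedge l_2=8(\epsilon\cdot l)\,k\wedge l_\perp\ \longrightarrow\ -\tfrac83\,l_\perp^2\,\epsilon\wedge k .$$

The other two terms together give

$$2\big[k\wedge l_\perp,\ \epsilon\wedge(l_1-l_2)\big]\ \longrightarrow\ -\tfrac{16}3\,l_\perp^2\,\epsilon\wedge k .$$

Equation (3.8) thus reduces to $r_0=-4i\zeta Jr_0^2$, with the non-zero solution

$$r_0=\frac{i}{4\zeta J},\qquad J=\int_l\frac{l_\perp^2\,(|l_1||l_2|)^{2\kappa-4}}{(1+l_1^2+l_2^2)^{3\kappa}}\bigg|_{|k|=1}\in(0,\infty).\tag{3.9}$$

The equation is invariant under conjugation of $r$. The vertex $\Gamma\simeq S^{-1/2}(q)\,r(k)\,S^{-1/2}(q)$ therefore solves it as well, and this form has real dressing functions and respects charge conjugation.

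The exponent in (1.1) is thus self-consistent at leading order. However, the nonlinear equation also fixes the amplitude, and makes it as large as $S^{-1}(q)$ at every quark momentum. This is exactly the borderline growth that (3.3) excludes, and it cannot be seen by counting powers of $k$. We do not claim that (3.9) extends to a solution of (2.2).

### 3.4 Including the Abelian diagram

The Abelian diagram couples singularities at different quark momenta, so the preceding proofs do not apply. We use instead the usual symmetries of the vertex, which are those of the basis in ref. [8].

Put $e_\mu=i\gamma_\mu$. Covariance under $O(4)$ and reality of the dressing functions mean that $S$ and $i\Gamma_\mu$ are real combinations of the tensors built from $e_\nu$, $p$ and $q$. Charge conjugation reads $\Gamma_\mu(q,p)=\widetilde\Gamma_\mu(p,q)$, where the tilde reverses the order of all Dirac matrices.

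Suppose that

$$\Gamma(q+xn,q)=\phi(x)\,\big[G(q,n)+o(1)\big]\qquad(x\to0),\tag{3.10}$$

uniformly in $n$ and locally uniformly in $q\ne0$. Here $\phi$ is any positive continuous function, and $G$ is continuous and not identically zero.

**Theorem 3.** *Let a solution of the full system have these symmetries and satisfy (3.10).*

*(i) The integral $\int_0 dx\,x^{2\sigma-1}\phi(x)^2$ converges at $x=0$. Hence the dressed one-gluon exchange $D\,\Gamma\otimes\Gamma$ is integrable at $k=0$ and cannot behave like $1/k^4$.*

*(ii) Suppose in addition that $\phi=x^{-s}|\ln x|^m$, with $s,m\ge0$, is unbounded as $x\to0$, and that (3.10) holds locally uniformly on all of $\mathbb R^4$. Then $s<\sigma$, and $G$ solves the homogeneous Bethe-Salpeter equation of the adjoint color channel at zero total momentum,*

$$G_\mu(q,n)=\frac{g^2}{2N_c}\int_lD(l)\,\Gamma_\alpha(q,q+l)S(q+l)G_\mu(q+l,n)S(q+l)\Gamma_\alpha(q+l,q).\tag{3.11}$$

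*Proof.* (i) Fix non-zero momenta $p\ne q$. For $l=xn\to0$ the integrand of (2.4) is

$$D(l)\,\phi(x)^2\Big[\widetilde G_\alpha(p,n)\,S(p)\Gamma_\mu(p,q)S(q)\,G_\alpha(q,n)+o(1)\Big].$$

Suppose the integral in (i) diverges. By (2.5) and continuity in $n$, absolute convergence of (2.4) then forces the leading term in the bracket to vanish for every $n$. Set $p=q+y\hat n$ with $|\hat n|=1$, divide by $\phi(y)$, and let $y\to0$. This gives

$$\widetilde G_\alpha(q,n)\,Y\,G_\alpha(q,n)=0\qquad\text{for all }n\text{ and all }Y\in\mathcal W,\tag{3.12}$$

where $\mathcal W$ is the real span of the matrices $iS(q)G_\mu(q,\hat n)S(q)$ for all $\mu$ and $\hat n$. We show that no cancellation among the eight tensor structures can produce (3.12).

Choose $q$ and $n$ with $G(q,n)\ne0$, so that $\mathcal W\ne0$. By continuity we may take them linearly independent. Rotate $q$ onto the 4-axis and $n$ into the 3-4 plane, and let $n'$ be a unit vector in that plane orthogonal to $n$.

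The real span $\mathbb H$ of $1,e_3,e_4,e_3e_4$ is the algebra of quaternions, so its non-zero elements are invertible. It contains $S(q)$ and commutes with $I=e_1e_2$. The eight transverse structures combine to

$$iG_\alpha(q,n)=n'_\alpha P+(\delta_{\alpha1}e_1+\delta_{\alpha2}e_2)\,Q,\qquad P,Q\in\mathbb H .$$

Split $Y=Y_++Y_-$ into the parts that commute and anticommute with $I$. From $e_2=-e_1I=Ie_1$ and $I^2=-1$ one finds $e_1Ye_1+e_2Ye_2=2e_1Y_+e_1$. Hence (3.12) becomes

$$\widetilde P\,Y P+2\,\widetilde Q\,e_1Y_+e_1\,Q=0\qquad\text{for all }Y\in\mathcal W.\tag{3.13}$$

If $Q=0$, then $P$ is invertible and (3.13) gives $\mathcal W=0$, a contradiction.

If $Q\ne0$, then $Y=S(q)e_1QS(q)$ is a non-zero element of $\mathcal W$ with $Y_+=0$. For this element (3.13) forces $P=0$. Equation (3.13) now says that every element of $\mathcal W$ anticommutes with $e_1e_2$. By covariance $\mathcal W$ is invariant under the rotations that fix $q$, so its elements also anticommute with $e_2e_3$ and $e_3e_1$. But a matrix that anticommutes with the first two commutes with their product $e_1e_2\,e_2e_3=e_3e_1$. Hence again $\mathcal W=0$. This proves (i).

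(ii) Part (i) gives $s<\sigma$. If $s<\sigma/2$, choose $v\in(s,\sigma/2)$. Otherwise choose $v\in(s,(s+\sigma)/2)$. In both cases $\Gamma=O(|k|^{-v})$ locally uniformly. The Lemma with $u=v$ and the bound on the hard region then give $\Gamma^{\rm NA}=o(\phi)$.

Divide (2.2) by $\phi(x)$ and let $x\to0$. The Abelian integrand, divided by $\phi(x)$, is dominated by $C|l|^{2\sigma-4-2v}$ on $|l|\le\Lambda$. This is integrable because $v<\sigma$, and dominated convergence gives (3.11). ∎

The color suppression of the Abelian diagram is irrelevant here. For the singularity (1.1) the diagram fails to converge at any finite $N_c$. A weaker singularity of the type in (ii) would require a massless colored quark-antiquark state of the ladder kernel, and even then it would not give a $1/k^4$ interaction.

## 4. Conclusions and outlook

The finite soft-gluon behavior found numerically in refs. [4, 8] does not depend on how the iteration is started. In the non-Abelian truncation it is shared by all solutions of the form (3.2) that obey the ultraviolet condition (3.3). This holds for scaling and decoupling input, and for any coupling and quark mass. In the full 3PI system the singularity (1.1) is incompatible with the convergence of the Abelian diagram. Within the stated classes of solutions, neither system realizes the confinement mechanism of ref. [1].

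These are statements about truncated equations, and they do not establish existence or uniqueness of the finite solution. An isolated singularity at $p=q=0$ remains possible. In the non-Abelian truncation it would need at least the strength $\rho_*$, and in any case it would not produce a $1/k^4$ interaction between quarks of non-zero momentum. Theorem 3 uses absolute convergence, so it does not cover equations redefined by an additional infrared prescription. A natural next step is to ask whether a minimal strength for singularities persists when four-point functions are treated dynamically.
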